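\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\def\f{\noindent}

\begin{document}
\title{A short proof of the tight upper bound of spectral radius in terms of degree deviation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a graph $G$ of order $n$ and size $m$, write $\rho(G)$ for its spectral radius and $s(G)$ for its degree deviation. Confirming a conjecture of Nikiforov (2006), Zhang (2024) proved that
$$\rho(G)-\frac{2m}{n}\leq\sqrt{\frac{1}{2}s(G)}.$$
We prove this theorem in a few lines, by adding up the eigenvalue equations of a nonnegative eigenvector. The same lines give the sharper inequality $(\rho(G)+1)(\rho(G)-\frac{2m}{n})\leq\frac{1}{2}s(G)$.

\bigskip

\f{\bf Keywords:} spectral radius; degree deviation; irregularity; Perron vector.
\end{abstract}

\baselineskip 17 pt

\section{Introduction}

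Throughout, $G$ is a finite simple graph, not necessarily connected, with $n\geq1$ vertices and $m$ edges. Its vertex set is $V(G)$, and a vertex $v$ has neighborhood $N(v)$ and degree $d_{v}=|N(v)|$. We write $\rho(G)$ for the {\em spectral radius} of $G$, that is, the largest eigenvalue of its adjacency matrix. By the Perron--Frobenius theorem, this eigenvalue has an eigenvector with nonnegative entries (see \cite{BH}). Our proof uses no other external result.

A theorem of Collatz and Sinogowitz \cite{CS} says that $\rho(G)-\frac{2m}{n}$ is nonnegative, and vanishes exactly for regular graphs. Nikiforov \cite{N} compared this measure of irregularity with the {\em degree deviation}
$$s(G)=\sum_{v\in V(G)}\left|d_{v}-\frac{2m}{n}\right|,$$
and predicted the following upper bound.

\medskip

\f{\bf Conjecture 1} (Nikiforov \cite{N}). If the order $n$ and the size $m$ of a graph $G$ are large enough, then $\rho(G)-\frac{2m}{n}\leq\sqrt{\frac{1}{2}s(G)}$.

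\medskip

No smaller constant can replace $\frac{1}{2}$, since both sides are $(1+o(1))\sqrt{n}$ for the star $K_{1,n-1}$.

The inequality $\rho(G)-\frac{2m}{n}\leq\sqrt{c\,s(G)}$ was obtained with $c=1$ by Nikiforov \cite{N}, with $c=\frac{9}{10}$ by Zhang \cite{Z1}, and with $c=\frac{2}{3}$ by Rautenbach and Werner \cite{RW}. Zhang \cite{Z2} then reached $c=\frac{1}{2}$ for all graphs, in the only earlier proof of Conjecture 1 that we know of. That proof rounds the average degree up to an integer, estimates in two cases the row sums of a quadratic polynomial in the adjacency matrix, and applies a lemma of Ellingham and Zha \cite{EZ}. The rounding leaves an additive error of $1$, which is removed by blowing up the graph and passing to a limit. We give a direct proof that needs no rounding, case analysis, matrix polynomial or blow-up. Zhang's theorem is the second assertion below.

\begin{theorem}\label{main1}
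Every graph $G$ with $n$ vertices and $m$ edges satisfies
\begin{equation}\label{sharp}
\left(\rho(G)+1\right)\left(\rho(G)-\frac{2m}{n}\right)\leq\frac{1}{2}s(G).
\end{equation}
In particular, $\rho(G)-\frac{2m}{n}\leq\sqrt{\frac{1}{2}s(G)}$.
\end{theorem}

Equality holds in (\ref{sharp}) when $G$ consists of $K_{k}$ and $n-k$ isolated vertices, as both sides then equal $k(k-1-\frac{2m}{n})$.

The contribution of this note is the short argument; both inequality (\ref{sharp}) and the ingredients of the proof have close precedents. With $\lceil\frac{2m}{n}\rceil$ in place of $\frac{2m}{n}$ on the left, (\ref{sharp}) is an intermediate step in \cite{Z2}. For connected graphs, (\ref{sharp}) can also be deduced from the degree sequence bound of Liu and Weng \cite{LW}, which is proved by rescaling the adjacency matrix and estimating two kinds of row sums. Indeed, their bound rearranges to $(\rho(G)+1)(\rho(G)-t)\leq\sum_{v}\max\{d_{v}-t,0\}$ whenever $t$ is the degree of a vertex, and both sides are affine in $t$ between consecutive degrees. As for the ingredients, pairing a Perron vector with the all-ones vector is a standard device, which also underlies the lemma of \cite{EZ}. Goldberg \cite{G} compared these two vectors to bound $\rho(G)-\frac{2m}{n}$ using the variance of the degrees, and recorded the equality case of (\ref{one}) below for a dominating vertex.

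\section{The Proof of Theorem \ref{main1}}

The idea is that $\rho(G)$ is a weighted average of the degrees in which no vertex has weight more than $\frac{1}{\rho(G)+1}$.

\medskip

\f{\bf Proof of Theorem \ref{main1}}. Put $\rho=\rho(G)$ and $d=\frac{2m}{n}$. There is nothing to prove unless $\rho>d$, so assume this. Take a nonnegative eigenvector $(x_{v})_{v\in V(G)}$ for $\rho$, scaled so that its largest entry is $x_{u}=1$. The eigenvalue equation at $u$ gives
\begin{equation}\label{one}
\rho+1=\sum_{v\in N(u)}x_{v}+x_{u}\leq\sum_{v}x_{v}.
\end{equation}
Adding the eigenvalue equations $\rho x_{w}=\sum_{v\in N(w)}x_{v}$ over all vertices $w$ gives
\begin{equation}\label{all}
\rho\sum_{v}x_{v}=\sum_{v}d_{v}x_{v}.
\end{equation}
Using (\ref{one}), (\ref{all}) and $0\leq x_{v}\leq1$ in turn, we get
$$(\rho-d)(\rho+1)\leq(\rho-d)\sum_{v}x_{v}=\sum_{v}(d_{v}-d)x_{v}\leq\sum_{v:\,d_{v}>d}(d_{v}-d)=\frac{1}{2}s(G),$$
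where the last equality holds because the numbers $d_{v}-d$, $v\in V(G)$, add up to zero. This is (\ref{sharp}). Since $0<\rho-d\leq\rho+1$, it implies $(\rho-d)^{2}\leq\frac{1}{2}s(G)$, which is the second assertion.\hfill$\Box$

\medskip

\f{\bf Data availability statement}

\medskip

This note uses no data.

\begin{thebibliography}{9}

\bibitem{BH} A. E. Brouwer and W. H. Haemers, Spectra of Graphs, Springer, New York, 2012.

\bibitem{CS} L. Collatz and U. Sinogowitz, Spektren endlicher Grafen, Abh. Math. Sem. Univ. Hamburg 21 (1957), 63--77.

\bibitem{EZ} M. N. Ellingham and X. Zha, The spectral radius of graphs on surfaces, J. Combin. Theory Ser. B 78 (2000), 45--56.

\bibitem{G} F. Goldberg, New results on eigenvalues and degree deviation, arXiv:1403.2629 (2014).

\bibitem{LW} C.-A. Liu and C.-W. Weng, Spectral radius and degree sequence of a graph, Linear Algebra Appl. 438 (2013), 3511--3515.

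\bibitem{N} V. Nikiforov, Eigenvalues and degree deviation in graphs, Linear Algebra Appl. 414 (2006), 347--360.

\bibitem{RW} D. Rautenbach and F. Werner, Degree deviation and spectral radius, Electron. J. Combin. 32(2) (2025), P2.40.

\bibitem{Z1} W. Zhang, A note on spectral radius and degree deviation in graphs, Discrete Math. 344 (2021).

\bibitem{Z2} W. Zhang, A tight upper bound of spectral radius in terms of degree deviation, arXiv:2411.01207 (2024).

\end{thebibliography}

\end{document}
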